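\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Spectra are unions of few arithmetic progressions]{Spectra on the real line are unions of few arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

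\begin{document}

\begin{abstract}
Let \(\Omega\subset\R\) be a bounded spectral set of measure one which overlaps each of its translates by less than \(1/n\). Every set of positive measure has this overlap property for some \(n\). We prove that every spectrum of \(\Omega\) meets \(O(n^{12})\) cosets of \(\Z\), is a disjoint union of arithmetic progressions with steps at most \(\exp(O(\log^3 n))\), and has least period at most \(\exp(O(n\log^2 n))\). In particular \(\Omega\) tiles the line by a lattice at a level quasi-polynomial in \(n\). The bounds depend on nothing but \(n\), and they apply to every spectral union of \(n\) intervals. Examples show that the steps need not be polynomial in \(n\), and that the least period can reach \(\exp(c\sqrt{n\log n})\).
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Fuglede conjectured that a set admits an orthogonal basis of exponentials exactly when it tiles by translations \cite{fuglede}. Both implications are now known to fail in the plane \cite{zhang}. On the line, spectrality implies tiling for unions of two, three, four and five intervals, by \L{}aba \cite{laba}, Shi \cite{shi} and Bell \cite{bell4,bell}. About a general bounded spectral set \(\Omega\subset\R\) there are two basic facts. Its spectra are periodic, as Bose and Madan \cite{bose-madan} and Kolountzakis \cite{kol} proved for finite unions of intervals and Iosevich and Kolountzakis \cite{ik} proved in general. And its spectra are rational after a normalization, by the theorem of Fu and Song \cite{fu-song}.

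When \(\lvert\Omega\rvert=1\), the least period of a spectrum is an integer \(k\). This integer is the size of the finite problems to which Fuglede's conjecture for \(\Omega\) reduces, and \(\Omega\) is a \(k\)-fold lattice tile. The periodicity theorems say that \(k\) is finite. For unions of intervals, Bell obtained bounds that are independent of the endpoints.

\begin{theorem}[{\cite[Theorems~A and~E]{bell}}]
\label{thm:bell}
Let \(\Omega\) be a union of \(n\) intervals of total length one, and let \(k\) be the least period of a spectrum of \(\Omega\). Then \(k\) divides \(\lcm(1,2,\dots,d(n))\), where \(d(n)=\lfloor (n+2)^{(n+2)/2}/2^{n+1}\rfloor\). If the lengths satisfy at most four independent rational relations, then \(k\le5\) and \(\Omega\) tiles \(\R\).
\end{theorem}

The first bound is doubly exponential in \(n\). The second rests on the inequality \(k\le n\), which fails for every \(n\ge8\) \cite[Section~11]{bell}. Both come from a determinant of order \(n\), and so they have no meaning for a measurable set. We show that the complexity of a spectrum is controlled, for every bounded spectral set, by a single number, and we determine the type of its growth.

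Define the \emph{overlap radius} of a measurable set of finite positive measure by
\[
\delta(\Omega)=\sup\bigl\{\delta>0:\ \lvert\Omega\cap(\Omega+t)\rvert>0\ \text{ whenever }\lvert t\rvert<\delta\bigr\}.
\]
It is always positive, since \(t\mapsto\lvert\Omega\cap(\Omega+t)\rvert\) is continuous. It is at least the length of any interval contained in \(\Omega\), so a union of \(n\) intervals of total length one has \(\delta(\Omega)\ge1/n\). More generally, \(\delta(\Omega)\ge(2\theta-1)\lvert J\rvert\) if \(\Omega\) has density \(\theta>1/2\) in an interval \(J\). Arithmetic progressions are two-sided throughout, and \(c,C\) denote positive absolute constants whose values may change from one occurrence to the next.

\begin{theoremA}
Let \(n\ge2\), let \(\Omega\subset\R\) be a bounded measurable set with \(\lvert\Omega\rvert=1\) and \(\delta(\Omega)\ge1/n\), and let \(\Lambda\) be a spectrum of \(\Omega\).
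\begin{enumerate}
\item[\rm (i)] \(\Lambda\) meets at most \(Cn^{12}\) cosets of \(\Z\). For each \(\lambda\in\R\), the function \(m\mapsto1_\Lambda(\lambda+m)\) on \(\Z\) is a sum of periodic functions with periods at most \(Cn^{12}\).
\item[\rm (ii)] \(\Lambda\) is a disjoint union of at most \(\exp(C\log^3n)\) progressions \(\lambda_i+q_i\Z\), whose steps are integers \(q_i\le\exp(C\log^3n)\).
\item[\rm (iii)] The least period of \(\Lambda\) is at most \(\exp(Cn\log^2n)\).
\end{enumerate}
\end{theoremA}

Part (ii) yields a weak form of the implication from spectrality to tiling, valid for all bounded sets.

\begin{corollaryB}
Under the hypotheses of Theorem~A there is an integer \(q\le\exp(C\log^3n)\) such that
\[
\sum_{m\in\Z}1_\Omega(x-m/q)=q\qquad\text{for almost every }x\in\R .
\]
This conclusion and those of Theorem~A hold for every spectral union of at most \(n\) intervals of total length one. They also hold for any number of disjoint intervals of total length one whose lengths satisfy at most \(n/2\) independent rational relations.
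\end{corollaryB}

Theorem~A has three different rates of growth: polynomial, quasi-polynomial, and exponential in a power of \(n\). The first cannot be less than \(n\) (Remark~\ref{rem:linear}). The next theorem shows that the second is not polynomial and that the third is of the right type, even for unions of intervals that tile by a lattice.

\begin{theoremC}
Each of the following holds for a finite union of intervals \(\Omega\) which tiles \(\R\) by \(\Z\), and a spectrum \(\Lambda\) of \(\Omega\).
\begin{enumerate}
\item[\rm (i)] For every large \(n\), one can have \(\delta(\Omega)\ge1/n\) while the least period of \(\Lambda\) is at least \(\exp(c\sqrt{n\log n})\).
\item[\rm (ii)] For every large \(n\), the set \(\Omega\) can have at most \(n\) components while the least period of \(\Lambda\) is at least \(\exp(c\,n^{1/3}(\log n)^{2/3})\).
\item[\rm (iii)] For every \(a>0\) and infinitely many \(n\), the set \(\Omega\) can have at most \(n\) components while some point of \(\Lambda\) lies in no progression contained in \(\Lambda\) of step at most \(n^a\).
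\end{enumerate}
\end{theoremC}

So the inequality \(k\le n\) cannot be repaired by any polynomial in \(n\). The quantity that stays polynomial is the number of cosets of \(\Z\) that the spectrum meets.

Here is the plan of the proof of Theorem~A. One period of the spectrum is a set \(S\subset\Q/\Z\) of \(k\) points, and only two consequences of spectrality are used. The Fourier coefficients \(\widehat S(g)\) vanish for \(0<g<k/n\), and every prime power that occurs as the order of a difference of \(S\) contributes a prime factor to \(k\).

The first ingredient is integrality. Call \(D\) a minimal frequency if \(\widehat S(D)\ne0\) while \(\widehat S\) vanishes at all proper divisors of \(D\). Then \(\widehat S(D)/D\) is an algebraic integer. It follows that \(k/n\le D\le k\), that there are not many more than \(n\) minimal frequencies, and that \(S\) has density not much less than \(1/n\) in some coset of the subgroup of order \(D\).

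The second ingredient is commensurability, and it is the main step. On this dense coset, the Fourier transform of \(S\) is concentrated on characters of order polynomial in \(n\). On the other hand, a prime power dividing \(D\) which is not the order of a difference of \(S\) forces half of the Fourier mass onto characters whose order contains a corresponding prime factor. Hence few prime powers are missed, and \(\gcd(D,k)\ge k/(Cn^{12})\). This gives parts (i) and (iii).

The third ingredient comes from the theory of Boolean functions. By (i), the indicator of \(\Lambda\) on a coset of \(\Z\) has degree \(O(\log n)\) in the digits of its argument. It is therefore computed by a shallow decision tree, whose leaves are the progressions of (ii).

The closest earlier work is \cite{ik} and \cite{bell}. The gap in \(\widehat S\) is the one exploited in \cite{ik}, and we use the periodicity and rationality theorems as they stand. The divisibility of \(k\) is the familiar argument behind condition (T1) of Coven and Meyerowitz \cite{cm}. The decision tree is built as in Midrij\=anis \cite{midrijanis}, from the inequality of Nisan and Szegedy \cite{ns}. The examples shift cosets inside a subgroup, an idea of Szab\'o \cite{szabo} and of Lagarias and Szab\'o \cite{ls}, and Theorem~C(iii) uses a separation due to G\"o\"os \cite{goos}. What is new is the analysis of the minimal frequencies, their commensurability with the period, and the construction of spectral unions of few intervals from arbitrary disjoint residue classes. We do not decide whether every spectral set on the line tiles at level one.

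Section~\ref{sec:fibers} passes to finite sets. Sections~\ref{sec:minimal}, \ref{sec:comm} and~\ref{sec:trees} contain the three ingredients, and Section~\ref{sec:assembly} proves Theorem~A and Corollary~B. Section~\ref{sec:examples} proves Theorem~C. Section~\ref{sec:general} relates the results to Fuglede's conjecture and lists what remains open.

\section{Fibers, the gap and the divisibility condition}
\label{sec:fibers}

Write \(e(x)=e^{2\pi ix}\). A set \(\Lambda\subset\R\) is a \emph{spectrum} of a set \(\Omega\) of measure one when the functions \(e(\lambda x)\), \(\lambda\in\Lambda\), form an orthonormal basis of \(L^2(\Omega)\). Finite sets \(A\subset\Z\) and \(S\subset\R/\Z\) form a \emph{spectral pair} when \((e(as))_{a\in A,\,s\in S}\) is a square matrix with orthogonal rows, or equivalently with orthogonal columns. For a finite set \(S\subset\R/\Z\) we put
\[
\widehat S(g)=\sum_{s\in S}e(gs),\qquad g\in\Z .
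\]
The subgroup of \(\Q/\Z\) of order \(m\) is denoted by \(G_m\), and \(v_p\) is the \(p\)-adic valuation. We use three known results.

\begin{theorem}[{\cite[Theorem~1.5]{ik}; see \cite[Theorem~2.5]{bell}}]
\label{thm:periodic}
Every spectrum of a bounded measurable set \(\Omega\subset\R\) of measure one is periodic, and all its periods are integers.
\end{theorem}

\begin{theorem}[{\cite[Theorem~2.6]{bell}}]
\label{thm:fiber}
Let \(\Omega\subset\R\) be bounded and measurable, of measure one. Let \(k\ge1\) be an integer, let \(S\subset\R/\Z\) be finite, and put \(\Lambda=\{\lambda\in\R:\lambda/k\bmod1\in S\}\). Then \(\Lambda\) is a spectrum of \(\Omega\) if and only if, for almost every \(x\), the fiber \(A_x=\{m\in\Z:x+m/k\in\Omega\}\) forms a spectral pair with \(S\). In that case \(\lvert S\rvert=k\).
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2]{fu-song}}]
\label{thm:rational}
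If \(A\subset\Z\) and \(S\subset\R/\Z\) form a spectral pair, then \(S-S\subset\Q/\Z\).
\end{theorem}

\begin{definition}
\label{def:admissible}
Let \(n\ge2\). A nonempty set \(S\subset\Q/\Z\) with \(k\) elements is \emph{\(n\)-admissible} when the following hold.
\begin{enumerate}
\item[(S1)] \(\widehat S(g)=0\) for every integer \(g\) with \(0<g<k/n\).
\item[(S2)] For each prime \(p\), there are at most \(v_p(k)\) exponents \(j\ge1\) for which \(S-S\) contains an element of order \(p^j\).
\item[(S3)] \(S+t=S\) only for \(t=0\).
\end{enumerate}
\end{definition}

\begin{proposition}
\label{prop:admissible}
Let \(\Omega\), \(n\) and \(\Lambda\) be as in Theorem~A, with \(0\in\Lambda\), and let \(k\) be the least period of \(\Lambda\). Then \(S=\Lambda/k\bmod1\) is an \(n\)-admissible set of \(k\) points.
\end{proposition}

\begin{proof}
By Theorems~\ref{thm:periodic} and~\ref{thm:fiber}, \(\lvert S\rvert=k\) and almost every fiber forms a spectral pair with \(S\). Since \(0\in S\), Theorem~\ref{thm:rational} gives \(S\subset\Q/\Z\). Condition (S3) is the minimality of \(k\).

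Let \(0<g<k/n\). The set \(\Omega\cap(\Omega+g/k)\) has positive measure, so \(g\in A_x-A_x\) for a set of \(x\) of positive measure. For one such \(x\) the pair \((A_x,S)\) is spectral, and the orthogonality of two of its rows is the equation \(\widehat S(g)=0\).

For (S2), take a fiber \(A\) that forms a spectral pair with \(S\), and let \(P(X)=\sum_{a\in A}X^{a-\min A}\). If \(s-s'\) has order \(p^j\), the orthogonality of the columns \(s,s'\) shows that the cyclotomic polynomial \(\Phi_{p^j}\) divides \(P\). The product of these polynomials over the exponents \(j\) in question divides \(P\) in \(\Z[X]\). Now evaluate at \(X=1\), using \(\Phi_{p^j}(1)=p\) and \(P(1)=k\).
\end{proof}

\section{The minimal frequencies}
\label{sec:minimal}

In this section and the next, \(S\) is an \(n\)-admissible set of \(k\) points.

\begin{definition}
A positive integer \(D\) is a \emph{minimal frequency} of \(S\) when \(\widehat S(D)\ne0\) and \(\widehat S(d)=0\) for every proper divisor \(d\) of \(D\). The set of minimal frequencies is denoted by \(\D\).
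\end{definition}

Let \(N\) be any integer with \(S\subset G_N\). The number \(\widehat S(g)\) is the value of a fixed integer polynomial at the root of unity \(e(g/N)\), so its vanishing depends only on \(\gcd(g,N)\). Since \(\widehat S(N)=k\), the set \(\D\) is a nonempty set of divisors of \(N\), and
\begin{equation}
\label{eq:support}
\widehat S(g)\ne0\quad\Longrightarrow\quad D\mid g\ \text{ for some }D\in\D .
\end{equation}
If a prime \(p\) divided every member of \(\D\), then \(S\) and \(S+1/p\) would have the same Fourier transform by \eqref{eq:support}, and so they would be equal. Thus (S3) gives
\begin{equation}
\label{eq:gcd}
\gcd\D=1 .
\end{equation}

\subsection{Restriction to a coset}

\begin{lemma}
\label{lem:restriction}
Let \(m\ge1\), \(x\in\Q/\Z\) and \(T=(S-x)\cap G_m\). Then for every \(g\in\Z\),
\[
\lvert\widehat T(g)\rvert\le k\sum_{\substack{D\in\D\\ \gcd(D,m)\mid g}}\frac{\gcd(D,m)}{D}.
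\]
In particular \(\widehat T(g)=0\) unless \(g\) is a multiple of \(\gcd(D,m)\) for some \(D\in\D\).
\end{lemma}

\begin{proof}
Choose a multiple \(N\) of \(m\) with \(S\cup\{x\}\subset G_N\). For \(y\in G_N\), the average of \(e(jmy)\) over \(j\) modulo \(N/m\) equals \(1_{G_m}(y)\). Hence
\[
\widehat T(g)=\frac mN\sum_{j\bmod N/m}e\bigl(-(g+jm)x\bigr)\,\widehat S(g+jm).
\]
Each summand has modulus at most \(k\), and by \eqref{eq:support} it vanishes unless some \(D\in\D\) divides \(g+jm\). For a given \(D\), the proportion of \(j\) with \(D\mid g+jm\) is \(\gcd(D,m)/D\) if \(\gcd(D,m)\mid g\), and is zero otherwise.
\end{proof}

\subsection{Integrality}

The next lemma rests on a classical fact: one cyclotomic polynomial takes a value divisible by \(p\) at the roots of another when the quotient of their indices is a power of \(p\).

\begin{lemma}
\label{lem:integrality}
Let \(T\subset G_M\) and \(D\mid M\). Suppose that \(\widehat T(D)\ne0\) and that \(\widehat T(d)=0\) for every proper divisor \(d\) of \(D\). Then
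\[
\sum_{\substack{g\bmod M\\ \gcd(g,M)=D}}\lvert\widehat T(g)\rvert^2\ge\varphi(M/D)\,D^2 .
\]
In particular \(D\le\lvert T\rvert\).
\end{lemma}

\begin{proof}
Let \(P\in\Z[X]\) be a polynomial with \(\widehat T(g)=P(e(g/M))\) for all \(g\). Put \(m=M/D\) and \(\zeta=e(1/m)\). For each prime power \(p^j\) dividing \(D\), with \(j\ge1\), the equation \(\widehat T(D/p^j)=0\) says that \(\Phi_{mp^j}\) divides \(P\). These are distinct monic irreducible polynomials, so their product divides \(P\) in \(\Z[X]\).

Write \(m=m'p^a\) with \(p\nmid m'\). Since \(\Phi_{m'p^i}\equiv\Phi_{m'}^{\varphi(p^i)}\pmod p\) for all \(i\ge0\), and \(\varphi(p^a)\) divides \(\varphi(p^{a+j})\), the polynomial \(\Phi_{mp^j}\) is congruent modulo \(p\) to a positive power of \(\Phi_m\). Therefore \(\Phi_{mp^j}(\zeta)\in p\Z[\zeta]\). Multiplying over all the prime powers \(p^j\mid D\) gives \(\widehat T(D)=P(\zeta)\in D\Z[\zeta]\).

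The \(\varphi(m)\) numbers \(\widehat T(g)\) in the sum are the Galois conjugates of \(P(\zeta)\). The norm of the nonzero algebraic integer \(P(\zeta)/D\) has absolute value at least one, and the inequality of the arithmetic and geometric means gives the claim. The last assertion follows because \(\lvert\widehat T(g)\rvert\le\lvert T\rvert\).
\end{proof}

From now on we write
\[
M=\lcm\D,\qquad \rho=\frac{M}{\varphi(M)} .
\]
The factor \(\rho\) is carried through the estimates, and is shown to be \(O(\log n)\) in Theorem~\ref{thm:finite}.

\begin{proposition}
\label{prop:minimal}
\leavevmode
\begin{enumerate}
\item[\rm (a)] \(k/n\le D\le k\) for every \(D\in\D\).
\item[\rm (b)] \(\lvert\D\rvert\le n\rho\).
\item[\rm (c)] For every \(D\in\D\), some coset of \(G_D\) contains at least \(D/(n\rho)\) points of \(S\).
\end{enumerate}
\end{proposition}

\begin{proof}
Split \(S\) along the cosets of \(G_M\), as \(S=\bigsqcup_i(x_i+T_i)\) with \(T_i\subset G_M\). By Lemma~\ref{lem:restriction}, \(\widehat{T_i}(g)=0\) unless \(g\) is a multiple of a member of \(\D\). A proper divisor of a minimal frequency is not such a multiple. For each \(D\in\D\) there is an index \(i(D)\) with \(\widehat{T_{i(D)}}(D)\ne0\), since \(\widehat S(D)\ne0\). So Lemma~\ref{lem:integrality} applies to \(T_{i(D)}\). It gives \(D\le k\), and (a) follows from (S1). Since \(\varphi(M/D)\ge M/(D\rho)\), it also gives
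\begin{equation}
\label{eq:mass}
\sum_{\substack{g\bmod M\\ \gcd(g,M)=D}}\lvert\widehat{T_{i(D)}}(g)\rvert^2\ge\frac{MD}{\rho}.
\end{equation}

By Parseval's identity, \(\sum_{g\bmod M}\lvert\widehat{T_i}(g)\rvert^2=M\lvert T_i\rvert\). The ranges of summation in \eqref{eq:mass} are disjoint for different \(D\). Hence the minimal frequencies with \(i(D)=i\) have sum at most \(\rho\lvert T_i\rvert\). Summing over \(i\) gives \(\sum_{D\in\D}D\le\rho k\), and (b) follows from (a).

For (c), let \(a_y\) be the number of points of \(T_{i(D)}\) in the coset \(y\in G_M/G_D\). Parseval's identity on this quotient and \eqref{eq:mass} give
\[
\sum_ya_y^2=\frac DM\sum_{\substack{g\bmod M\\ D\mid g}}\lvert\widehat{T_{i(D)}}(g)\rvert^2\ge\frac{D^2}{\rho}.
\]
As \(\sum_ya_y\le k\), the largest \(a_y\) is at least \(D^2/(\rho k)\ge D/(n\rho)\).
\end{proof}

\section{Commensurability with the period}
\label{sec:comm}

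By Proposition~\ref{prop:minimal}, the minimal frequencies are comparable to \(k\) in size. We now show that they are close to \(k\) in divisibility. This is where (S2) is needed: a union of regular polygons with comparable and pairwise coprime numbers of vertices satisfies (S1), and its minimal frequencies are far from dividing its cardinality.

Fix \(D\in\D\). By Proposition~\ref{prop:minimal}(c) we may choose \(x\) so that \(T=(S-x)\cap G_D\) satisfies
\[
\alpha:=\frac{\lvert T\rvert}{D}\ge\frac1{n\rho}.
\]
For \(g\in\Z/D\Z\) let \(\ord(g)=D/\gcd(g,D)\) be its order, and put
\[
\sigma(g)=\frac{\lvert\widehat T(g)\rvert^2}{\alpha D^2}.
\]
By Parseval's identity, \(\sigma\) is a probability measure on \(\Z/D\Z\).

\begin{lemma}
\label{lem:tail}
\(\sum_{g\bmod D}\sigma(g)\ord(g)\le n^5\rho^3\).
\end{lemma}

\begin{proof}
For \(D'\in\D\) put \(r(D')=D/\gcd(D,D')\). The residues \(g\) divisible by \(\gcd(D,D')\) form the subgroup of order \(r(D')\), so they are the residues with \(\ord(g)\mid r(D')\). Lemma~\ref{lem:restriction} with \(m=D\), together with \(k/D'\le n\), gives
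\[
\frac{\lvert\widehat T(g)\rvert}{D}\le\sum_{\substack{D'\in\D\\ \ord(g)\mid r(D')}}\frac{n}{r(D')} .
\]
Put \(J=n\lvert\D\rvert\le n^2\rho\). Every term on the right is at most \(n/\ord(g)\), and a given \(D'\) contributes for exactly \(r(D')\) residues \(g\). Therefore
\[
\ord(g)\,\frac{\lvert\widehat T(g)\rvert}{D}\le J\quad\text{for all }g,\qquad\sum_{g\bmod D}\frac{\lvert\widehat T(g)\rvert}{D}\le J .
\]
Together these give \(\sum_g\sigma(g)\ord(g)\le J^2/\alpha\le n^5\rho^3\).
\end{proof}

\begin{proposition}
\label{prop:commensurable}
For every \(D\in\D\), one has \(D/\gcd(D,k)\le n^{10}\rho^6\).
\end{proposition}

\begin{proof}
Call a prime power \(p^j\mid D\), \(j\ge1\), \emph{missing} when \(S-S\) has no element of order \(p^j\). Let \(Q\) be the product of the primes \(p\), with one factor for each missing \(p^j\). Then \(D/Q\) has one factor \(p\) for each \(p^j\mid D\) that is not missing, so \(D/Q\) divides \(k\) by (S2). It is therefore enough to bound \(Q\).

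For \(t\in G_D\), Fourier inversion gives
\[
\sum_{g\bmod D}\sigma(g)\,e(gt)=\frac{\lvert T\cap(T+t)\rvert}{\lvert T\rvert}.
\]
If \(p^j\) is missing, the right side vanishes for all \(t\in G_{p^j}\setminus G_{p^{j-1}}\). Summing over these \(t\) we find
\[
p^j\,\sigma\{g:p^j\mid g\}-p^{j-1}\,\sigma\{g:p^{j-1}\mid g\}=0 .
\]
Thus \(\sigma\{g:p^j\nmid g\}\ge1-1/p\ge1/2\). Now \(\log\ord(g)\) is the sum of \(\log p\) over the prime powers \(p^j\mid D\) with \(p^j\nmid g\). Averaging against \(\sigma\), and then using Jensen's inequality and Lemma~\ref{lem:tail}, we obtain
\[
\tfrac12\log Q\le\sum_{g\bmod D}\sigma(g)\log\ord(g)\le\log(n^5\rho^3). \qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:finite}
Let \(S\) be an \(n\)-admissible set of \(k\) points, and put \(q_D=k/\gcd(D,k)\) for \(D\in\D\). Then
\[
\lvert\D\rvert\le Cn\log n,\qquad \max_{D\in\D}q_D\le Cn^{12},\qquad k=\lcm\{q_D:D\in\D\}\le\exp(Cn\log^2n).
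\]
\end{theorem}

\begin{proof}
Put \(K=n^{11}\rho^6\). Propositions~\ref{prop:minimal}(a) and~\ref{prop:commensurable} give \(q_D\le K\). For each prime \(p\), by \eqref{eq:gcd}, some \(D\in\D\) is prime to \(p\), and then \(p^{v_p(k)}\) divides \(q_D\). Hence \(k\) is the least common multiple of the \(q_D\). It follows that \(k\le K^{\lvert\D\rvert}\), and that every prime factor of \(k\) is at most \(K\).

A prime factor of \(M\) divides some \(D\in\D\), so it divides \(k\) or \(D/\gcd(D,k)\). In either case it is at most \(K\). By Mertens' theorem,
\[
\rho\le\prod_{p\le K}\Bigl(1-\frac1p\Bigr)^{-1}\le C\log K=C(11\log n+6\log\rho).
\]
Since \(n\ge2\), this implies \(\rho\le C\log n\). Then \(K\le Cn^{12}\), Proposition~\ref{prop:minimal}(b) gives \(\lvert\D\rvert\le Cn\log n\), and \(\log k\le\lvert\D\rvert\log K\le Cn\log^2n\).
\end{proof}

\section{From sums of periodic functions to progressions}
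\label{sec:trees}

A zero-one function that is a sum of functions with small periods may itself have a very large period. We show that it is nevertheless constant on the classes of a partition of \(\Z\) with small moduli. The proof adapts to residue classes the argument of Midrij\=anis \cite{midrijanis}, and it uses the following inequality.

\begin{theorem}[Nisan and Szegedy \cite{ns}]
\label{thm:ns}
Let \(G\colon\{0,1\}^b\to\{0,1\}\) agree with a polynomial of degree at most \(d\). If the value of \(G\) at each of the \(b\) unit vectors differs from \(G(0)\), then \(b\le2d^2\).
\end{theorem}

\begin{lemma}
\label{lem:tree}
Let \(K\ge2\), and let \(f\colon\Z/k\Z\to\{0,1\}\) be a sum of complex functions, each of which is periodic modulo a divisor \(q\le K\) of \(k\). Then \(\Z/k\Z\) has a partition into residue classes, with moduli dividing \(k\) and at most \(K^{2(\log_2K)^2}\), on each of which \(f\) is constant.
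\end{lemma}

\begin{proof}
Use as coordinates on \(\Z/k\Z\) the base \(p\) digits of the residue modulo \(p^{v_p(k)}\), for all primes \(p\mid k\). These identify \(\Z/k\Z\) with a product of finite sets. For \(q\mid k\), let \(I_q\) consist of the lowest \(v_p(q)\) digits for each \(p\). To fix the coordinates in \(I_q\) is to fix a residue modulo \(q\). Put \(d=\lfloor\log_2K\rfloor\), and let \(\T\) be the family of the sets \(I_q\) with \(q\mid k\) and \(q\le K\). Each member of \(\T\) has at most \(d\) elements, and \(f=\sum_{I\in\T}f_I\), where \(f_I\) depends only on the coordinates in \(I\).

We refine the trivial partition step by step. Each cell is obtained by fixing the coordinates in some members of \(\T\), and the other coordinates are called free. Suppose that the restriction \(F\) of \(f\) to a cell is not constant. For a free coordinate \(i\), let \(E_i\) be the operator that averages over it, and for a set \(U\) of free coordinates put \(\Delta_U=\prod_{i\in U}(1-E_i)\). Choose \(U\) maximal under inclusion with \(\Delta_UF\ne0\). It is nonempty because \(F\) is not constant. The operator \(\Delta_U\) annihilates any function that is independent of some coordinate in \(U\), so \(U\subset I\) for some \(I\in\T\). We split the cell by fixing all the coordinates in \(I\).

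The set \(U\) has the following property: \emph{for every point \(x\) of the cell there is a point \(y\), equal to \(x\) outside \(U\), with \(f(y)\ne f(x)\).} Indeed, by maximality, \(\Delta_UF\) does not depend on the free coordinates outside \(U\). If \(F\) were constant on the set of points that agree with \(x\) outside \(U\), then \(\Delta_UF\) would vanish on that set, and hence everywhere.

Fix \(x\), and suppose that the cell containing \(x\) has been split \(b\) times, with the sets \(U_1,\dots,U_b\) and corresponding points \(y_1,\dots,y_b\). The sets \(U_r\) are pairwise disjoint, since each consists of free coordinates which are then fixed. For \(\varepsilon\in\{0,1\}^b\), let \(G(\varepsilon)\) be the value of \(f\) at the point that agrees with \(y_r\) on \(U_r\) whenever \(\varepsilon_r=1\), and with \(x\) elsewhere. A member of \(\T\) meets at most \(d\) of the sets \(U_r\). So \(G\) is a sum of functions of at most \(d\) variables each, and it has degree at most \(d\). Its value at each unit vector differs from \(G(0)\), and Theorem~\ref{thm:ns} gives \(b\le2d^2\).

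The process therefore ends with cells on which \(f\) is constant. Each is a residue class modulo the least common multiple of at most \(2d^2\) divisors of \(k\), none of which exceeds \(K\).
\end{proof}

\section{Proof of Theorem A and Corollary B}
\label{sec:assembly}

\begin{proof}[Proof of Theorem A]
Translate \(\Lambda\) so that \(0\in\Lambda\), let \(k\) be its least period, and let \(S\) be the \(n\)-admissible set of Proposition~\ref{prop:admissible}. Part (iii) is contained in Theorem~\ref{thm:finite}. Let \(K=Cn^{12}\ge2\) be the bound for the numbers \(q_D\) in that theorem.

The cosets of \(\Z\) that meet \(\Lambda\) correspond bijectively to the cosets of \(G_k\) that meet \(S\). Fix \(\lambda\in\Lambda\) and put \(T=(S-\lambda/k)\cap G_k\). For \(m\in\Z\),
\[
1_\Lambda(\lambda+m)=1_T(m/k)=\frac1k\sum_{g\bmod k}\widehat T(g)\,e(-gm/k).
\]
By Lemma~\ref{lem:restriction}, \(\widehat T(g)=0\) unless \(\gcd(D,k)\mid g\) for some \(D\in\D\), and in that case \(m\mapsto e(-gm/k)\) has the period \(q_D\le K\). This proves the second assertion of (i), which is trivial for the cosets that do not meet \(\Lambda\).

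It also shows that \(\widehat T(g)=0\) for \(0<g<k/K\). The Vandermonde matrix \((e(gt))\), with \(t\in T\) and \(1\le g\le\lvert T\rvert\), is invertible, so \(\widehat T(g)\ne0\) for some \(g\) in this range. Hence \(\lvert T\rvert\ge k/K\). Every coset of \(G_k\) that meets \(S\) thus contains at least \(k/K\) of its \(k\) points, and there are at most \(K\) such cosets. This completes (i).

For (ii), apply Lemma~\ref{lem:tree} to the function \(m\mapsto1_\Lambda(\lambda+m)\), for one \(\lambda\) in each coset of \(\Z\) that meets \(\Lambda\), and keep the classes on which the function equals one. This writes \(\Lambda\) as a disjoint union of progressions \(\lambda_i+q_i\Z\), with integers \(q_i\le K^{2(\log_2K)^2}\le\exp(C\log^3n)\). Since \(\Lambda\) has density one, \(\sum_i1/q_i=1\), and so the number of progressions is at most \(\max_iq_i\).
\end{proof}

\begin{proof}[Proof of Corollary B]
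Let \(\lambda+q\Z\) be one of the progressions in Theorem~A(ii). By orthogonality, \(\int_\Omega e(-jqx)\,dx=0\) for every nonzero integer \(j\). So the \((1/q)\)-periodic function \(\sum_m1_\Omega(x-m/q)\) has no nonconstant Fourier terms, and it equals its mean \(q\) almost everywhere.

A union of at most \(n\) intervals of total length one contains an interval of length \(1/n\), so it has \(\delta(\Omega)\ge1/n\). Finally, suppose that the lengths satisfy at most \(n/2\) independent rational relations. We use Bell's merging procedure \cite[Proposition~2.15, Corollary~6.5 and Lemma~6.6]{bell}. It replaces a spectral union of intervals whose lengths satisfy at most \(d\) independent rational relations by a union of at most \(\max(1,2d)\) intervals with the same measure and the same spectrum. Thus \(\Lambda\) is a spectrum of a union of at most \(n\) intervals, and Theorem~A applies to it. The first paragraph used only the structure of \(\Lambda\), so it applies to the original set \(\Omega\).
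\end{proof}

\begin{remark}
\label{rem:linear}
For an integer \(n\ge2\), the set \(\Omega=\bigcup_{j=0}^{n-1}[j,j+1/n)\) has \(\delta(\Omega)=1/n\). By Theorem~\ref{thm:fiber} it has the spectrum \(\frac1n\{0,\dots,n-1\}+n\Z\), which meets \(n\) cosets of \(\Z\). The Fourier transform of \(1_\Omega\) vanishes at a positive integer \(q\) only if \(n\mid q\). So neither the number of cosets in Theorem~A(i) nor the level in Corollary~B can be bounded by less than \(n\).
\end{remark}

\section{Shifting disjoint residue classes}
\label{sec:examples}

All our examples are obtained from the spectrum \(\Z\) by shifting pairwise disjoint residue classes. The number of intervals needed is at most the sum of the moduli, whereas the period is their least common multiple.

\begin{proposition}
\label{prop:shift}
Let \(R_j=r_j+d_j\Z\), \(1\le j\le m\), be pairwise disjoint residue classes, and let \(k=\lcm(d_1,\dots,d_m)\). Let \(\ell_1,\dots,\ell_m\) be distinct primes that do not divide \(k\). Then
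\[
\Lambda=\Bigl(\Z\setminus\bigcup_{j=1}^mR_j\Bigr)\cup\bigcup_{j=1}^m\Bigl(R_j+\frac{k}{\ell_j}\Bigr)
\]
is a spectrum of a union \(\Omega\) of at most \(\sum_jd_j\) intervals. The set \(\Omega\) tiles \(\R\) by \(\Z\) and contains an interval of length \(1/\max_jd_j\). The least period of \(\Lambda\) is \(k\).
\end{proposition}

\begin{proof}
Put \(k_j=k/d_j\) and \(N=k\ell_1\cdots\ell_m\). Let \(A\) be the set of integers \(a\in[0,N)\) whose least nonnegative residue modulo \(\ell_jk_j\) is less than \(k_j\), for every \(j\). The \(j\)-th condition says that \(a\) is congruent modulo \(\ell_j\) to its least nonnegative residue modulo \(k_j\). By the Chinese remainder theorem, \(A\) is a complete residue system modulo \(k\), and on \(A\) the residue modulo \(\ell_j\) is a function of the residue modulo \(k_j\).

Put \(\Omega=k^{-1}(A+[0,1))\). It has measure one and tiles by \(\Z\). The set \(A\) contains all integers in \([0,\min_jk_j)\), which gives the required interval. If \(a\in A\) and \(a+1\notin A\), then \(a\equiv-1\pmod{k_j}\) for some \(j\); here we use that \(N-1\notin A\). For each \(j\), exactly \(d_j\) elements of \(A\) satisfy this congruence. So \(\Omega\) has at most \(\sum_jd_j\) components.

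For \(y\in\Z/k\Z\), let \(\eta(y)=1/\ell_j\) if \(y\in R_j\), and let \(\eta(y)=0\) if \(y\) lies in none of the classes. Then \(\Lambda/k\bmod1\) consists of the points \(y/k+\eta(y)\). The fibers of \(\Omega\) are translates of \(A\). By Theorem~\ref{thm:fiber} it suffices to show, for \(y\ne y'\), that
\begin{equation}
\label{eq:orth}
\sum_{a\in A}e\bigl(a(y-y')/k\bigr)\;e\bigl(a(\eta(y)-\eta(y'))\bigr)=0 .
\end{equation}
Identify \(A\) with \(\Z/k\Z\). The function \(a\mapsto e(a/\ell_j)\) is then invariant under the subgroup of order \(d_j\). Define a divisor \(h\) of \(k\) as follows. If \(\eta(y)=\eta(y')\), put \(h=k\). If one of \(y,y'\) lies in \(R_j\) and the other lies in no class, put \(h=d_j\). If they lie in different classes \(R_j\) and \(R_{j'}\), put \(h=\gcd(d_j,d_{j'})\).

In each case the second factor in \eqref{eq:orth} is invariant under the subgroup of order \(h\). Moreover \(h\nmid y-y'\); in the third case this is the disjointness of \(R_j\) and \(R_{j'}\). So the first factor is a character that is nontrivial on that subgroup, and the sum over each of its cosets vanishes. This proves \eqref{eq:orth}.

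Clearly \(k\) is a period of \(\Lambda\). Every period is an integer by Theorem~\ref{thm:periodic}. The shifts \(k/\ell_j\) are nonzero and distinct modulo \(\Z\), so an integer period preserves each \(R_j\), and it is a multiple of each \(d_j\).
\end{proof}

For the third part of Theorem~C we use a result from query complexity. A \emph{term} is a conjunction of variables and negated variables. A set \(W\) of variables is a \emph{certificate} for a Boolean function \(f\) at \(x\) when \(f\) is constant on the inputs that agree with \(x\) on \(W\).

\begin{theorem}[G\"o\"os \cite{goos}; see also \cite{bbgjk}]
\label{thm:goos}
For every \(L>0\) there are an integer \(w\ge1\), a Boolean function \(f\) and an input \(x\) with \(f(x)=0\), having the following properties. The function \(f\) is a disjunction of pairwise contradictory terms, each involving at most \(w\) variables, and every certificate for \(f\) at \(x\) has more than \(Lw\) elements.
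\end{theorem}

\begin{proof}[Proof of Theorem C]
Let \(p_1<\dots<p_m\) be the first \(m\) primes, \(m\ge2\), and take \(R_j=j+mp_j\Z\). These classes are disjoint, since they differ modulo \(m\). By Chebyshev's bound \(p_m\le Cm\log m\),
\[
\max_jd_j\le Cm^2\log m,\qquad\sum_jd_j\le Cm^3\log m,\qquad\log k\ge\log m!\ge c\,m\log m .
\]
Now apply Proposition~\ref{prop:shift}. The choice \(m=\lfloor c(n/\log n)^{1/2}\rfloor\) gives (i), and the choice \(m=\lfloor c(n/\log n)^{1/3}\rfloor\) gives (ii).

For (iii), apply Theorem~\ref{thm:goos} with \(L=2a\). After negating some variables we may assume that \(x=0\). Let \(f\) have \(m\) terms. For a large integer \(P\), assign distinct primes \(p_i\in[P,2P]\) to the variables. To the \(j\)-th term associate the residue class \(R_j\) defined by \(y\equiv1\pmod{p_i}\) for each variable \(i\) that occurs in the term without negation, and \(y\equiv0\pmod{p_i}\) for each that occurs negated. The classes are disjoint because the terms are pairwise contradictory. None contains \(0\), because \(f(0)=0\). Proposition~\ref{prop:shift} gives a union \(\Omega\) of at most \(n=m(2P)^w\) intervals, with a spectrum \(\Lambda\) containing \(0\).

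Suppose that \(q\Z\subset\Lambda\) with \(q>0\). As in the proof of Corollary~B, the function \(\sum_{t\in\Z}1_\Omega(\cdot-t/q)\) equals \(q\) almost everywhere, so \(q\) is an integer. Hence \(q\Z\) is disjoint from every \(R_j\). By the Chinese remainder theorem, each term then contains a variable \(i\), not negated, with \(p_i\mid q\). So \(\{i:p_i\mid q\}\) is a certificate for \(f\) at \(0\), and \(q>P^{2aw}\). Since \(m\) and \(w\) do not depend on \(P\), this exceeds \(n^a\) for all large \(P\).
\end{proof}

\section{Implications for Fuglede's conjecture, and open questions}
\label{sec:general}

Let \((\mathrm F_k)\) be the assertion that a bounded measurable set of measure one tiles \(\R\) whenever it has a spectrum of period \(k\). This is the fiber lemma of \cite{bell}, where it is established for \(k\le7\). Theorem~E of that paper reduces the case of \(n\) intervals to doubly exponentially many of these assertions. Theorem~A(iii) gives at once the following reduction for measurable sets.

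\begin{proposition}
If \((\mathrm F_k)\) holds for all \(k\le\exp(Cn\log^2n)\), then every bounded spectral set \(\Omega\subset\R\) with \(\delta(\Omega)\ge\lvert\Omega\rvert/n\) tiles \(\R\) by translations.
\end{proposition}

We prove no new case of \((\mathrm F_k)\). Theorem~C(ii) shows that, for \(n\) intervals, an argument that starts from an arbitrary spectrum and its least period must deal with cardinalities that are superpolynomial in \(n\).

\begin{remark}
The exponents in Theorems~A and~C do not match. Let \(k(n)\) be the largest least period of a spectrum of a bounded set with \(\lvert\Omega\rvert=1\) and \(\delta(\Omega)\ge1/n\). We have shown, for large \(n\), that
\[
c\sqrt{n\log n}\le\log k(n)\le Cn\log^2n ,
\]
and we do not know which side is closer to the truth. The exponent \(12\) in Theorem~A(i) has not been optimized. In all the examples of Section~\ref{sec:examples} the minimal frequencies divide \(k\). If they always do, then \(q_D=k/D\le n\), and Theorem~A(i) holds with \(n\) in place of \(Cn^{12}\), which would be sharp by Remark~\ref{rem:linear}.

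Finally, Corollary~B needs only one progression of small step, whereas Theorem~C(iii) concerns the progressions through a prescribed point. It is therefore possible that the level in Corollary~B is always polynomial in \(n\).
\end{remark}

\end{document}
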